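\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sys}[1]{\textup{\textsf{#1}}}
\newcommand{\st}{\textup{st}}
\newcommand{\RCAo}{\sys{RCA}_0^{\omega}}
\newcommand{\RCAL}{\sys{RCA}_0^{\Lambda}}
\newcommand{\TRANS}{\Pi_1^0\sys{-TRANS}}
\newcommand{\HAC}{\sys{HAC}_{\sys{int}}}
\newcommand{\QFAC}{\sys{QF-AC}^{1,0}}
\newcommand{\MU}{\sys{MU}}
\newcommand{\X}{\sys{X}}
\newcommand{\UX}{\sys{UX}}
\newcommand{\BIN}{\sys{BIN}}
\newcommand{\WWKL}{\sys{WWKL}}
\newcommand{\IVT}{\sys{IVT}}
\newcommand{\WEI}{\sys{WEI}}
\newcommand{\UDQ}{\sys{UDQ}}
\newcommand{\DQns}{\sys{DQ}_{\sys{ns}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}

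\begin{document}

\title[The nonstandard extensionality trick]{The nonstandard extensionality trick\\ without term extraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sanders has shown that nonstandard uniform versions of binary expansion, weak weak K\"onig's lemma, and the intermediate value theorem are equivalent to \emph{Transfer} for $\Pi_1^0$-formulas. By means of a functional interpretation, he deduced that the corresponding uniform principles are effectively equivalent to Feferman's mu-operator. We give a short elementary proof of both results, over the same base theories. The main step is to show that $\Pi_1^0$-Transfer provides a standard mu-operator that is correct on \emph{all} inputs, including the nonstandard ones. The rest consists of one halving argument and one bounded search, each of which serves for both the nonstandard and the effective equivalence. All terms are explicit, and no proof interpretation is used.
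\end{abstract}

\maketitle

\section{Introduction}\label{intro}

\emph{Grilliot's trick} (\cite{Gri}) defines the Turing jump functional $(\exists^2)$ from an effectively discontinuous functional of type two. In higher-order Reverse Mathematics, Kohlenbach (\cite{KoU,KoH}) and Sakamoto and Yamazaki (\cite{SY}) used it to show that the uniform versions of several classical theorems are equivalent to $(\exists^2)$. Sanders developed a counterpart in Nonstandard Analysis, the \emph{nonstandard extensionality trick} (\cite{San}; see also \cite{SanE}). His main result, \cite[Theorems 3.2, 3.6, 3.7]{San}, concerns binary expansion, weak weak K\"onig's lemma, and the intermediate value theorem. For each of these, a nonstandard uniform version is equivalent to the \emph{Transfer} principle $\TRANS$, and the ordinary uniform version is equivalent to Feferman's mu-operator via primitive recursive terms. We restate this result as Theorem~\ref{main} and give a simpler proof.

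\medskip

The proof in \cite{San} has two stages. The nonstandard equivalence comes first. Here the search operator obtained from $\TRANS$ is only known to work on standard inputs, so each construction is carried out relative to `standard' and then transferred. In the second stage, each implication is put in a normal form and passed to a term extraction theorem, which rests on the functional interpretation of van den Berg, Briseid, and Safarik (\cite{BBS}).

\medskip

We show in Section~\ref{transfer} that the restriction to standard inputs can be removed in a few lines: $\TRANS$ yields a standard functional which is a mu-operator on \emph{all} inputs. Hence any ordinary construction from the mu-operator gives the nonstandard statement by substitution. One such construction, in Section~\ref{halving}, covers all the principles above. For the reversals, Section~\ref{pairs} attaches to every function $f$ two instances that are close up to the first zero of $f$, but whose solutions are far apart. Extensionality, whether standard or witnessed by a functional, then bounds that zero. Section~\ref{equiv} completes the proof. We include the Weierstra\ss{} maximum theorem, which is sketched in \cite[\S3.4]{San}, and in Section~\ref{rational} the theorem on rational numbers from \cite[\S3.5]{San}. The discussion of the special fan functional in \cite[\S4]{San} is a separate topic, which we do not treat.

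\medskip

Finally, several of our ingredients are old. Interval halving and leftmost paths are textbook arguments (see \cite{Sim}). The pairs of instances are the usual Brouwerian counterexamples (see \cite[Chapter I]{Bee}), and versions of them appear in \cite{KoU,KoH,SY,San}. That a witness for extensionality must be large on such pairs is the idea behind Howard's proof that extensionality has no Dialectica interpretation in G\"odel's $T$ (\cite{How}). A nonstandard reversal is recovered from a pointwise effective one in \cite{SanE}. What we add is Lemma~\ref{global}, of which we know no earlier statement, and the resulting direct proof. The closest precedent for that lemma is due to van den Berg and Sanders (\cite{BS}) and is discussed in Remark~\ref{pf}.

\section{A fragment of internal set theory}\label{systems}

This section recalls the base theories and notation of \cite{San}, along with the elementary facts about them that we need.

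\subsection{The systems $\RCAo$ and $\RCAL$}
Kohlenbach's system $\RCAo$ (\cite[\S2]{KoH}) is classical arithmetic in all finite types with $\lambda$-abstraction, number-valued primitive recursion, and quantifier-free induction, where parameters of any type are allowed. It also has the choice axiom $\QFAC$ and extensionality:
\begin{equation}\tag{\sys{E}}\label{E}
(\forall \varphi^{\rho\to\tau},x^\rho,y^\rho)\big[x=_\rho y\to\varphi(x)=_\tau\varphi(y)\big].
\end{equation}
Equality at higher types is pointwise. As in \cite{San}, there is a type $\rho^*$ of finite sequences of objects of type $\rho$.

\medskip

The system $\RCAL$ is a fragment of Nelson's internal set theory (\cite{Nel}) in the style of \cite{BBS}. It extends $\RCAo$ by a predicate `st', for `standard'. Formulas without this predicate are \emph{internal}, and $\forall^{\st},\exists^{\st}$ range over standard objects. The basic axioms say that closed terms are standard and that `st' is preserved by equality and application. Thus \emph{a term whose parameters are standard is standard}. The remaining axioms are Idealisation, which we never use, and the following schema for internal $\varphi$:
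\begin{equation}\tag{$\HAC$}
(\forall^{\st}x^\rho)(\exists^{\st}y^\tau)\varphi(x,y)\to(\exists^{\st}F^{\rho\to\tau^*})(\forall^{\st}x^\rho)(\exists y\in F(x))\varphi(x,y).
\end{equation}
Over these systems we study $\Pi_1^0$-Transfer and the specification of Feferman's operator $\mu^2$:
\begin{gather}
(\forall^{\st}f^1)\big[(\exists n)f(n)=0\to(\exists^{\st}n)f(n)=0\big],\tag{$\TRANS$}\\
(\forall f^1)\big[(\exists n)f(n)=0\to f(\mu(f))=0\big].\tag{$\MU(\mu)$}
\end{gather}

\begin{rem}[Search and characteristic terms]\label{basic}
Every internal quantifier-free formula has a characteristic term, which is $0$ exactly when the formula holds. We use the following facts.
\begin{enumerate}
\item[(a)] Bounded search is a term: let $b(f,N)$ be the least $m\le N$ with $f(m)=0$, and $0$ if there is none. If the least zero of a standard $f$ is at most some standard $N$, then it equals $b(f,N)$ and is therefore standard.
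\item[(b)] Given $\MU(\mu)$, the formula $(\exists n)u(n)=0$ is equivalent to $u(\mu(u))=0$. Removing quantifiers from the inside out, every \emph{arithmetical} formula (internal, with only number quantifiers and with parameters of any type) gets a characteristic term involving $\mu$. Such formulas may then be used in case distinctions and in induction.
\item[(c)] Given $\TRANS$, an internal quantifier-free formula with standard parameters holds for all tuples of numbers if it holds for all standard ones. To see this, code tuples by numbers and apply $\TRANS$ to the characteristic term of the negation.
\end{enumerate}
\end{rem}

\subsection{Notations}
We write $\overline uN$ for $\langle u(0),\dots,u(N-1)\rangle$ and $*$ for concatenation. Finite strings are coded by numbers, with the code at least the length, and trees are given by characteristic functions. A real is a sequence of rationals with $|q_n-q_{n+i}|<2^{-n}$ for all $n,i$, and $(q_n)=_\R(r_n)$ means $(\forall n>0)(|q_n-r_n|\le 2^{1-n})$. A real function is a functional of type $1\to1$ that respects $=_\R$. We call it \emph{continuous} if it satisfies the epsilon-delta definition at each point of $[0,1]$; no modulus is assumed. We read $1/0$ as $\infty$.

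\begin{defi}[Closeness]\label{close}
We compare sequences, reals, and real functions as follows, where $q$ ranges over $\Q\cap[0,1]$.
\[
\begin{array}{l|l|l}
 & u\text{ and }v\text{ are \emph{equal}} & u\sim_N v\\ \hline
\text{sequences} & (\forall n)\,u(n)=v(n) & \overline uN=\overline vN\\
\text{reals} & u=_\R v & |u-v|<1/N\\
\text{real functions} & (\forall q)\,u(q)=_\R v(q) & (\forall q)\,|u(q)-v(q)|<1/N
\end{array}
\]
As in \cite{San}, $u\approx v$ is the formula for `equal' with all its quantifiers restricted to standard numbers.
\end{defi}

For standard $u,v$ we have
\begin{gather}
(\forall^{\st}N)(u\sim_Nv)\to u\approx v,\label{in}\\
u\approx v\to u\sim_3v\qquad\text{(for sequences and reals).}\label{out}
\end{gather}
Both are immediate for sequences. Let $u=(q_n)$ and $v=(r_n)$ be reals. If $|q_n-r_n|>2^{1-n}$ for a standard $n$, then the excess is a standard positive rational and a lower bound for $|u-v|$. This gives \eqref{in} for reals, and hence for real functions. For \eqref{out}, note that $u\approx v$ implies $|u-v|\le|q_4-r_4|+\frac18\le\frac14$.

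\section{A direct proof of the equivalences}

In this section we state Sanders' theorem, prove three lemmas, and combine them.

\subsection{Preliminaries}
Each principle $\X$ below says that every \emph{instance} has a \emph{solution}.
\begin{itemize}
\item $\BIN$: an instance is a real $x\in[0,1]$. A solution is a binary sequence $\beta$ such that $x=_\R\sum_{i\ge1}\beta(i)2^{-i}$.
\item $\WWKL$: an instance is a binary tree $T$ of positive measure, i.e.\ for some $k\ge1$ and all $n$, $T$ has at least $2^n/k$ strings of length $n$. A solution is a path through $T$.
\item $\IVT$: an instance is a continuous $g$ with $g(0)<0<g(1)$. A solution is a zero of $g$.
\item $\WEI$: an instance is a continuous $g$. A solution is a point $z\in[0,1]$ such that $g(y)\le g(z)$ for all $y\in[0,1]$.
\end{itemize}
An \emph{input} is any object of the same kind as the instances: a real, a sequence, or a real function.

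\begin{defi}[Uniform versions]\label{uniform}
Let $x,x'$ range over the instances of $\X$. The formula $\UX(\Phi)$ says that $\Phi(x)$ solves $x$ for all $x$. The nonstandard uniform version of $\X$ is
\begin{equation}\tag{$\UX^+$}
(\exists^{\st}\Phi)\big[(\forall^{\st}x)(\Phi(x)\text{ solves }x)\wedge(\forall^{\st}x,x')(x\approx x'\to\Phi(x)\approx\Phi(x'))\big].
\end{equation}
Its second conjunct is called \emph{standard extensionality}. An \emph{extensionality functional} for $\Phi$ is a number-valued $\Xi$ such that
\begin{equation}\label{Xi}
(\forall x,x',k)\big[x\sim_{\Xi(x,x',k)}x'\to\Phi(x)\sim_k\Phi(x')\big].
\end{equation}
\end{defi}

\begin{thm}[Sanders]\label{main}
Let $\X$ be one of $\BIN$, $\WWKL$, $\IVT$, $\WEI$.
\begin{enumerate}
\item[(A)] $\RCAL$ proves $\UX^+\leftrightarrow\TRANS$.
\item[(B)] There are closed terms $s,t$ such that $\RCAo$ proves
\[
(\forall\mu)\big[\MU(\mu)\to\UX(s(\mu))\big]\wedge(\forall\Phi,\Xi)\big[\big(\UX(\Phi)\wedge\eqref{Xi}\big)\to\MU(t(\Phi,\Xi))\big].
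\]
\end{enumerate}
\end{thm}

The formulation in \cite{San} is that terms as in (B) can be extracted from a proof of (A). We prove both parts outright, and the terms can be read directly from our proof of (A).

\begin{rem}[Variants]
The definitions vary slightly within \cite{San}, and our proof covers the variants. For $\WWKL$, standard extensionality is required there of all standard inputs; we establish it for all standard inputs and use it only for instances. For $\BIN$, the premise of \eqref{Xi} may compare $x,x'$ either as reals or as sequences; we check both readings in Lemma~\ref{pair}. For $\IVT$, the functional $\Xi$ there returns a finite list of pairs $(q,N)$, one of which satisfies $|x(q)-x'(q)|<1/N\to\Phi(x)\sim_k\Phi(x')$. The largest $N$ in the list then satisfies \eqref{Xi}.
\end{rem}

\subsection{Transfer and Feferman's mu-operator}\label{transfer}
Although $\TRANS$ mentions only standard functions, it yields a search operator for all functions.

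\begin{lem}\label{global}
$\RCAL$ proves $\TRANS\leftrightarrow(\exists^{\st}\mu)\MU(\mu)$.
\end{lem}
\begin{proof}
The reverse implication holds because $\mu(f)$ is standard when $\mu$ and $f$ are.

Assume $\TRANS$, so that $(\forall^{\st}f)(\exists^{\st}i)[(\exists n)f(n)=0\to f(i)=0]$. Apply $\HAC$ and take the maximum of the resulting list. This gives a standard $\xi^2$ such that every standard $f$ with a zero has one that is at most $\xi(f)$.

Let $e_n$ be the sequence of $n$ ones followed by zeros. For standard $n$, the sequence $e_n$ is standard and so $n\le\xi(e_n)$. This inequality is quantifier-free and its only parameter besides $n$ is the standard $\xi$. By Remark~\ref{basic}(c),
\begin{equation}\label{key}
(\forall n)\big(n\le\xi(e_n)\big).
\end{equation}

Now let $f$ be arbitrary. Put $\tilde f(m):=0$ if $f$ has a zero $\le m$, and $\tilde f(m):=1$ otherwise. If $f$ has least zero $n$, then $\tilde f=_1e_n$, so \eqref{E} and \eqref{key} give $\xi(\tilde f)=\xi(e_n)\ge n$. Hence the standard functional $\mu:=\lambda f.\,b(f,\xi(\tilde f))$ satisfies $\MU(\mu)$.
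\end{proof}

\begin{rem}[Parameter-free Transfer]\label{pf}
The functional $\xi$ already occurs in \cite[\S3.2]{San}, and the implications
\[
(\exists^{\st}\mu)\MU(\mu)\to\TRANS\to(\exists^{\st}\mu)(\forall^{\st}f)\big[(\exists n)f(n)=0\to f(\mu(f))=0\big]
\]
are recorded in \cite[\S4]{BS}. That paper passes from standard inputs to all inputs by an extra axiom, parameter-free Transfer in all types, which is not part of $\RCAL$. Lemma~\ref{global} avoids this axiom. The substitution $f\mapsto\tilde f$, borrowed from Grilliot's original trick, reduces the quantifier over $f$ to a quantifier over $n$, and $\TRANS$ suffices for the latter.
\end{rem}

\subsection{Interval halving}\label{halving}
Next we solve all four problems from $\mu$ by one construction, which does not involve `st'.

\begin{lem}\label{solve}
For each $\X$ there is a closed term $s$ such that $\RCAo$ proves: if $\MU(\mu)$, then $\UX(s(\mu))$ holds, and $s(\mu)(x)=_1s(\mu)(x')$ for all equal inputs $x,x'$.
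\end{lem}
\begin{proof}
For a binary string $\sigma$, put $l_\sigma:=\sum_{i<|\sigma|}\sigma(i)2^{-i-1}$, $r_\sigma:=l_\sigma+2^{-|\sigma|}$, and $I_\sigma:=[l_\sigma,r_\sigma]$. Given an input, call $\sigma$ \emph{good} if it satisfies the relevant arithmetical condition:
\[
\begin{array}{ll}
\BIN: & x\in I_\sigma,\\
\WWKL: & (\forall m)(\exists\tau\in\{0,1\}^m)(\sigma*\tau\in T),\\
\IVT: & g(l_\sigma)\le0\le g(r_\sigma),\\
\WEI: & (\forall q\in\Q\cap[0,1])(\exists q'\in\Q\cap I_\sigma)(g(q)\le g(q')).
\end{array}
\]
Let $\sigma_0$ be the empty string. Let $\sigma_{n+1}$ be $\sigma_n*0$ if that string is good, and $\sigma_n*1$ otherwise. By Remark~\ref{basic}(b), this is a number-valued primitive recursion in $\mu$ and the input. Put $\alpha(n):=\sigma_{n+1}(n)$ and let $z$ be the real $(l_{\sigma_{n+1}})_n$, which lies in every $I_{\sigma_n}$. The output of $s(\mu)$ is $0*\alpha$ for $\BIN$, $\alpha$ for $\WWKL$, and $z$ for $\IVT$ and $\WEI$. Equal inputs have the same good strings, hence the same $\sigma_n$ and the same output.

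\medskip

Now suppose the input is an instance. The empty string is then good. Moreover, if $\sigma$ is good, so is $\sigma*0$ or $\sigma*1$. For $\BIN$ and $\IVT$, let $c$ be the midpoint of $I_\sigma$ and compare $x$ with $c$, respectively $g(c)$ with $0$. For $\WWKL$, if $m_0,m_1$ witness that the two extensions are not good, then $\max(m_0,m_1)+1$ witnesses that $\sigma$ is not. For $\WEI$, if $q_0,q_1$ are such witnesses, then one at which $g$ is largest is a witness for $\sigma$. By induction, every $\sigma_n$ is good.

\medskip

It follows that the output is a solution. For $\BIN$, both $x$ and $z$ lie in every $I_{\sigma_n}$, so $x=_\R z=_\R\sum_{i\ge0}\alpha(i)2^{-i-1}$. For $\WWKL$, taking $m=0$ gives $\overline\alpha n=\sigma_n\in T$. For $\IVT$, the endpoints of $I_{\sigma_n}$ converge to $z$, so continuity at $z$ gives $g(z)\le0\le g(z)$. For $\WEI$, continuity at $z$ gives $g(q)\le g(z)$ for every rational $q\in[0,1]$, and continuity at $y$ then gives $g(y)\le g(z)$ for every $y\in[0,1]$.
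\end{proof}

\subsection{Brouwerian counterexamples}\label{pairs}
Both reversals in Theorem~\ref{main} rest on the following pairs of instances.

\begin{lem}\label{pair}
For each $\X$ there are closed terms $a_0,a_1$ such that $\RCAo$ proves: if $f$ has least zero $n$, then $a_0(f)$ and $a_1(f)$ are instances, and
\begin{enumerate}
\item[(i)] $a_0(f)\sim_Na_1(f)$ for all $N\le n$;
\item[(ii)] $y_0\not\sim_3y_1$ whenever $y_0$ solves $a_0(f)$ and $y_1$ solves $a_1(f)$.
\end{enumerate}
\end{lem}
\begin{proof}
For any $f$, let $\delta_f$ be the real whose $j$-th term is $2^{-b(f,j)-2}$ if $f$ has a zero $\le j$, and $0$ otherwise. If $f$ has least zero $n$, then $\delta_f=_\R2^{-n-2}$, so $0<\delta_f\le\frac14$ and $2\delta_f<1/N$ for $N\le n$. This last inequality gives (i) in the three cases below that use $\delta_f$.

\medskip

For $\BIN$, take $\frac12-\delta_f$ and $\frac12+\delta_f$, computed termwise. Their terms agree below $n$, so (i) also holds for them as sequences. Their expansions satisfy $y_0(1)=0$ and $y_1(1)=1$.

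For $\WWKL$, let $a_i(f)$ consist of the binary strings $\sigma$ such that $\sigma$ starts with $i$ or $f$ has no zero below $|\sigma|$. This is a tree containing at least half of each level. Both trees contain all binary strings of length $\le n$, which gives (i). Longer strings in $a_i(f)$ start with $i$, so $y_i(0)=i$.

For $\IVT$, take $p+\delta_f$ and $p-\delta_f$, where $p(z):=\min(3z-1,0)+\max(3z-2,0)$. These are instances because $p(0)=-1$ and $p(1)=1$. Their zeros satisfy $p(y_0)<0<p(y_1)$, so $y_0<\frac13$ and $y_1>\frac23$.

For $\WEI$, take $z\mapsto-\delta_fz$ and $z\mapsto\delta_fz$. Then $y_0=_\R0$ and $y_1=_\R1$.
\end{proof}

\subsection{The nonstandard and effective equivalences}\label{equiv}
We now put the three lemmas together.

\begin{proof}[Proof of Theorem~\ref{main}]
First, assume $\TRANS$. Take a standard $\mu$ with $\MU(\mu)$ from Lemma~\ref{global}. By Lemma~\ref{solve}, the standard functional $\Phi:=s(\mu)$ solves every instance. Standard inputs with $x\approx x'$ are equal by Remark~\ref{basic}(c), so $\Phi(x)=_1\Phi(x')$. Hence $\UX^+$ holds.

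\medskip

Secondly, let $\Phi$ witness $\UX^+$ and let $f$ be standard with least zero $n$. The instances $x_i:=a_i(f)$ are standard. By Lemma~\ref{pair}(ii) and \eqref{out}, we have $\Phi(x_0)\not\approx\Phi(x_1)$, and so $x_0\not\approx x_1$. By \eqref{in}, there is a standard $N$ with $x_0\not\sim_Nx_1$. Lemma~\ref{pair}(i) gives $n<N$, so $n=b(f,N)$ is standard. This proves $\TRANS$, and with it (A).

\medskip

Finally, the first conjunct of (B) is contained in Lemma~\ref{solve}. For the second, define
\begin{equation}\label{term}
t(\Phi,\Xi)(f):=b\big(f,\ \Xi(a_0(f),a_1(f),3)\big).
\end{equation}
Assume $\UX(\Phi)$ and \eqref{Xi}, and let $f$ have least zero $n$. Put $x_i:=a_i(f)$ and $N:=\Xi(x_0,x_1,3)$. By Lemma~\ref{pair}(ii) and \eqref{Xi}, we have $x_0\not\sim_Nx_1$. As before, $n<N$, and so $t(\Phi,\Xi)(f)=n$.
\end{proof}

\begin{rem}[Comparison with earlier proofs]
The proof uses $\HAC$ once, in Lemma~\ref{global}. It does not use Idealisation, $\QFAC$, or any induction on formulas involving `st'. Compared with \cite{San}, it needs no normal forms, no term extraction theorem, and no selection of a solution from an extracted list. For $\IVT$, it also dispenses with the transfer of continuity, the construction of a modulus, and the separate case of rational zeros.

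The route through Grilliot's trick in \cite{KoU,KoH,SY} locates a discontinuity of $\Phi$, defines $(\exists^2)$ from it, and obtains $\mu$ by $\QFAC$. That route does not address (A), and its last step provides no term. By contrast, \eqref{term} evaluates $\Xi$ once and does not call $\Phi$ at all. On the need for $\Xi$, see \cite[Remark~3.6]{KoU}.
\end{rem}

\subsection{Rational numbers}\label{rational}
The remaining theorem of \cite[\S3]{San} follows from the same ingredients. Let $\UDQ(\Phi)$ say that for every real $x$ which equals some rational, the number $\Phi(x)$ codes a fraction equal to $x$. The nonstandard version is
\begin{equation}\tag{$\DQns$}
(\forall^{\st}x\in\R)\big[(\exists q\in\Q)(q=_\R x)\to(\exists^{\st}q\in\Q)(q=_\R x)\big].
\end{equation}

\begin{thm}[Sanders]
$\RCAL$ proves $\DQns\leftrightarrow\TRANS$. There are closed terms $s,t$ such that $\RCAo$ proves $\MU(\mu)\to\UDQ(s(\mu))$ and $\UDQ(\Phi)\to\MU(t(\Phi))$ for all $\mu,\Phi$.
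\end{thm}
\begin{proof}
The formula `$m$ codes a fraction equal to $x$' is arithmetical. Let $s(\mu)(x)$ be $\mu$ applied to its characteristic term, viewed as a function of $m$. Then $\MU(\mu)$ implies $\UDQ(s(\mu))$. Given $\TRANS$, Lemma~\ref{global} lets us take $\mu$ standard, and $\DQns$ follows.

Conversely, if $f$ has least zero $n$, then $\delta_f=_\R2^{-n-2}$, and every fraction equal to $\delta_f$ has denominator greater than $n$. So we may take $t(\Phi)(f):=b(f,d)$, where $d$ is the denominator of $\Phi(\delta_f)$. If $f$ is standard, then $\DQns$ provides a standard such denominator, and $n$ is standard by Remark~\ref{basic}(a).
\end{proof}

\end{document}
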